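\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A Complexity Dichotomy for Equilibria in\\ Atomic Splittable Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimm and Warode showed that computing an equilibrium of an atomic splittable congestion game with player-specific affine costs is $\PPAD$-complete. We determine which convex cost functions make the problem hard. Fix any number $k\ge2$ of players and any class of convex, strictly increasing costs that is closed under renaming the players. If the marginal costs on every edge form a monotone map, an approximate equilibrium can be computed in polynomial time. In all other cases the problem is $\PPAD$-hard.

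In particular, hardness does not require player-specific costs. For player-independent polynomials of degree at most $d$ with non-negative coefficients, the problem is polynomial if $(k-1)(d-3)\le4$ and $\PPAD$-complete otherwise. It remains hard if every edge has the cost $x^d$, and it remains hard if all players share their source and their sink. For player-specific affine costs, we find the exact ratio of slopes at which hardness begins. It is $7+4\sqrt3$ for two players and tends to $1$ as $k$ grows. By the recent PCP theorem for $\PPAD$, hardness persists for a constant multiplicative error. We also obtain a dichotomy for multi-class Wardrop equilibria.
\end{abstract}

\section{Introduction}

Congestion games model the competition for the edges of a network, for instance among freight carriers or among users of a communication network \cite{ccs,orda}. In an \emph{atomic splittable} congestion game, each of $k$ players routes a demand $r_i$ from a source $s_i$ to a sink $t_i$ of a directed graph and may spread it over many paths. If player~$i$ sends $x_e^i$ units over an edge $e$ with total flow $\bar x_e$, the player pays $x^i_e\,l_{e,i}(\bar x_e)$ for this edge. In a Nash equilibrium, no player can pay less by rerouting. Equilibria exist when the cost functions $l_{e,i}$ are convex and increasing \cite{rosen}.

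For affine costs, the complexity of finding an equilibrium is known at two extremes. When all players have the same cost function on each edge, an equilibrium minimizes a convex potential \cite{ccs}. When the slopes may depend arbitrarily on the player, Klimm and Warode \cite{kw} proved that the problem is $\PPAD$-complete. Their reduction writes the payoff matrices of a bimatrix game into the slopes of two players, so it needs players who perceive the same edge very differently.

This leaves out the most common model, in which each edge has one nonlinear cost function for everybody. The quartic travel times used for road traffic are an example. To our knowledge, no hardness result for finding an equilibrium was known in this model; see Harks \cite{harks} for a recent account. In this paper, we locate the boundary between tractable and hard instances for all convex costs and every number of players.

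\subsection{Our results and techniques}

The \emph{cost profile} of an edge is the tuple $l=(l_1,\dots,l_k)$ of the players' cost functions on it. All cost functions are convex and strictly increasing, but they need not be smooth. A profile is \emph{monotone} if the map from the players' flows on the edge to their marginal costs is a monotone operator. For a set $\mathcal L$ of profiles we study the following problem.

\begin{framed}
\noindent\textsc{Nash-Atomic-Splittable}$(\mathcal L)$\\[4pt]
\begin{tabular}{@{}ll}
\textsc{Input:} & a $k$-player game in which every edge has a profile in $\mathcal L$, and $\eps>0$.\\
\textsc{Output:} & flows such that each player pays at most $1+\eps$ times\\ & the cost of a best response.
\end{tabular}
\end{framed}

\begin{result}[cf.~Theorems~\ref{thm:easy} and~\ref{thm:hard}]
Let $k\ge2$ and let $\mathcal L$ be closed under permuting the players. If all profiles in $\mathcal L$ are monotone and can be evaluated efficiently, the problem can be solved in time polynomial in the input size and $\log(1/\eps)$. If some profile in $\mathcal L$ is not monotone, the problem is $\PPAD$-hard for a constant $\eps>0$.
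\end{result}

The first half follows from known techniques, and our contribution is the second half. It needs only one non-monotone profile and its permutations; no multiples or additive constants are required. For player-independent costs, the closure condition is void.

\begin{result}[cf.~Corollary~\ref{cor:poly}]
For $k\ge 2$ players and player-independent polynomial costs with non-negative coefficients and degree at most $d$, the problem is polynomial if $(k-1)(d-3)\le4$, and $\PPAD$-complete otherwise.
\end{result}

\begin{center}
\begin{tabular}{l|cccc}
number of players & $2$ & $3$ & $4$ or $5$ & $6$ or more\\\hline
smallest hard degree & $8$ & $6$ & $5$ & $4$
\end{tabular}
\end{center}

Thus, quartic costs are easy for five players and hard for six. Each hard case stays hard when every edge has the cost $x^d$. Each also stays hard when the players share their source and sink, so that they differ only in their demands. A single kink in a player-independent cost function makes the problem hard for two players. For the affine games of Klimm and Warode, we obtain the following sharp form of their theorem.

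\begin{result}[cf.~Corollary~\ref{cor:affine}]
Consider affine costs whose slopes on any one edge differ by a factor of at most $R$. Computing an exact equilibrium is polynomial if $\lfloor k^2/4\rfloor(R-1)^2\le4(k+1)R$, and $\PPAD$-complete otherwise.
\end{result}

They also proved hardness for multi-class Wardrop equilibria. Here, an arbitrarily small difference between two classes turns out to suffice.

\begin{result}[cf.~Theorem~\ref{thm:wardrop}]
If two functions of a profile $l$ do not differ by a constant, then computing an approximate multi-class Wardrop equilibrium is $\PPAD$-hard on networks whose edges carry permutations of $l$.
\end{result}

Hardness for \emph{constant} $\eps$ uses the PCP theorem for $\PPAD$, which was announced in a recent preprint \cite{pcp}. For polynomially bounded costs, which include all the concrete classes above, we prove hardness for inverse-polynomial $\eps$, and hence for exact equilibria, without it.

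We now sketch the reduction. If a profile is not monotone, the Jacobian $M$ of its marginal costs has a direction $v$ with $v^\top Mv<0$. For two players with cost $x^8$ and flows $(1,0)$, for example, $M$ is a multiple of $\bigl(\begin{smallmatrix}9&8\\1&2\end{smallmatrix}\bigr)$ and $v=(1,-2)^\top$. Convexity implies that such a matrix is also asymmetric. We give every player a copy of every variable of a circuit. The asymmetry lets one variable act on another without any reaction. The negative direction, used once for every assignment of the players to its coordinates, ties the $k$ copies together and cancels the curvature of their average. The average then acts as a threshold gate.

The remaining difficulty is to build this game into a network with a fixed number of players and no way to reserve an edge by player-specific costs. We transmit signals alternately along and against the direction of the edges. As a result, every directed path meets at most one shared edge, and reachability alone keeps the players apart. The alternating signs also cancel all first-order terms. For a common source and sink, we add an affine network that sorts the players by their demands.

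Our dichotomy concerns approximate equilibria. We do not decide whether exact equilibria for polynomial costs are $\mathsf{FIXP}$-hard, and we do not treat non-convex costs or costs with a finite capacity.

\subsection{Related work}

Klimm and Warode \cite{kw} proved $\PPAD$-membership for affine costs by a homotopy method, and Filos-Ratsikas et al.~\cite{fhhh} gave a more general proof. For parallel edges, Harks and Timmermans \cite{ht} compute equilibria for player-specific affine costs in polynomial time. Bhaskar and Lolakapuri \cite{bl} give algorithms for convex costs on parallel edges and show that it is $\mathsf{NP}$-hard to find equilibria with additional properties. Altman et al.~\cite{altman} proved uniqueness for costs $ax^d+b$ with $d\le3$, while Bhaskar et al.~\cite{bfhh} showed that player-independent costs may admit several equilibria.

Two recent papers are closest to ours. Harks \cite{harks} showed that a smooth player-independent cost $c$ gives a monotone operator exactly if $(k-1)xc''(x)\le2(k+1)c'(x)$ for all $x$. He proved that this inequality also governs uniqueness and the stability of Frank--Wolfe dynamics, even in networks. The threshold in Result~2 is his; we show that it is also the threshold of computational hardness. Hajiaghayi and Mahdavi \cite{hm} established such a threshold for network Cournot competition with polynomial demand. Their reduction, like ours, works with small perturbations of a baseline at which monotonicity fails. It uses a growing number of firms and relies on firm-specific quadratic production costs that couple different markets. Neither is available in our setting.

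Scaling a player's influence by switching between parallel and serial edges is an idea from the reduction in \cite{kw}. Threshold rules as a source of $\PPAD$-hardness go back to Papadimitriou and Peng \cite{pp}. Our algorithm is the ``ellipsoid against hope'' method \cite{pr}, whose use for monotone operators is known \cite{nor,afsz}.

\section{Preliminaries}

A \emph{cost function} is a convex, strictly increasing function $\R_{\ge0}\to\R_{\ge0}$, and a prime denotes its right derivative. A game consists of a directed graph $G=(V,E)$, commodities $(s_i,t_i,r_i)$ with $s_i\neq t_i$ and $r_i>0$ for $i\in[k]$, and a cost profile $(l_{e,1},\dots,l_{e,k})$ for every edge. A strategy of player~$i$ is an $s_i$-$t_i$-flow $x^i$ of value $r_i$. We write $x_e=(x^1_e,\dots,x^k_e)$, $\bar x_e=\sum_ix_e^i$, and
\[
C_i(x)=\sum_{e\in E}x_e^i\,l_{e,i}(\bar x_e).
\]
The \emph{regret} of player~$i$ is $C_i(x)-\min_{\tilde x^i}C_i(\tilde x^i,x^{-i})$. We call $x$ an \emph{$\eps$-equilibrium} if $C_i(x)\le(1+\eps)\min_{\tilde x^i}C_i(\tilde x^i,x^{-i})$ for all $i$.

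For a single profile $l$ and $x\in\R^k_{\ge0}$ with coordinate sum $\bar x$, let
\[
f_i(x)=x_i\,l_i(\bar x)\qquad\text{and}\qquad \mu_i(x)=l_i(\bar x)+x_i\,l_i'(\bar x).
\]
The function $f_i$ is convex in $x_i$, and the \emph{marginal cost} $\mu_i$ is a subgradient.

\begin{definition}
The profile $l$ is \emph{monotone} if $(\mu(x)-\mu(y))^\top(x-y)\ge0$ for all $x,y\in\R^k_{\ge0}$.
\end{definition}

For twice continuously differentiable costs, this holds if and only if the Jacobian $M$ of $\mu$ satisfies $v^\top Mv\ge0$ for all $v$ at every point. We write $[\,\cdot\,]$ for the indicator of a statement. The \emph{depth} of an acyclic graph is the largest number of edges on a path.

\section{Polynomial algorithm and membership in $\PPAD$}

We say that the costs \emph{can be evaluated efficiently} if $l_{e,i}$ and $l'_{e,i}$ can be computed at rational points with relative error $2^{-p}$, in time polynomial in $p$ and in the sizes of the point and the game.

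Let $P$ be the polytope of strategy vectors with $x^i_e\le r_i$ for all $e$ and $i$. It contains a best response to every opposing flow, because removing cycles does not increase a player's cost. In this section, $\mu(x)$ is the vector of all marginal costs on all edges. For efficiently evaluable costs, there is a bound $L=2^{\mathrm{poly}}$ on $|\mu(x)^\top(y-z)|$ for $x,y,z\in P$. Moreover, every strategy of player~$i$ costs at least $\min_e (r_i/|E|)\,l_{e,i}(r_i/|E|)\ge2^{-\mathrm{poly}}$. It is therefore enough to make all regrets exponentially small.

\begin{theorem}\label{thm:easy}
If all profiles are monotone and can be evaluated efficiently, then an $\eps$-equilibrium can be computed in time polynomial in the input size and $\log(1/\eps)$.
\end{theorem}

\begin{proof}
Fix a rational $\gamma\in(0,1)$. For rational $y\in P$, rounding gives an affine function $a_y$ with $|a_y(x)-\mu(y)^\top(x-y)|\le\gamma$ on $P$ whose encoding length is polynomially bounded, uniformly in $y$. Run the ellipsoid method \cite[Sections~6.4--6.5]{gls} on the system consisting of $x\in P$ and all inequalities $a_y(x)\le-2\gamma$. Every query point $y$ violates a constraint of $P$ or its own inequality. Hence, the method finds polynomially many points $y_t$ whose inequalities have no common solution in $P$.

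By linear programming duality, we can compute convex coefficients $\lambda_t$ with $\sum_t\lambda_ta_{y_t}\ge-2\gamma$ on $P$. For $x^\circ=\sum_t\lambda_ty_t$, monotonicity gives
\begin{equation}\label{eq:minty}
\mu(x)^\top(x^\circ-x)\le\sum_t\lambda_t\,\mu(y_t)^\top(y_t-x)\le3\gamma\qquad\text{for all }x\in P.
\end{equation}
Let $h(t)$ be the cost of player~$i$ after moving a fraction $t$ of the way from $x^\circ$ to a best response. This function is convex, and by \eqref{eq:minty} it has a subgradient of at least $-3\gamma/t$ at $t>0$. Thus $h(0)\le h(t)+Lt\le h(1)+3\gamma/t+Lt$. With $t=\sqrt\gamma$, the regret is at most $(L+3)\sqrt\gamma$.
\end{proof}

\begin{lemma}\label{lem:member}
For polynomial costs of bounded degree with rational coefficients, computing an $\eps$-equilibrium is in $\PPAD$.
\end{lemma}

\begin{proof}
Let $F(x)$ be the projection of $x-\mu(x)$ onto $P$. This map is computable in polynomial time and has a Lipschitz constant $2^{\mathrm{poly}}$. For such maps, finding $x\in P$ with $\|F(x)-x\|\le\gamma$ is in $\PPAD$ \cite[Proposition~2.2]{ey}. The projection inequality gives $\mu(x)^\top(x-y)\le\gamma(\|\mu(x)\|+\operatorname{diam}P)$ for all $y\in P$. By convexity, this bounds every regret.
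\end{proof}

\section{$\PPAD$-hardness}

In this section, we prove our main theorem.

\begin{theorem}\label{thm:hard}
Let $k\ge2$ and let $l=(l_1,\dots,l_k)$ be a profile that is not monotone. There is a constant $\eps>0$ such that computing an $\eps$-equilibrium is $\PPAD$-hard for each of the following families of $k$-player games on acyclic graphs of bounded depth.
\begin{enumerate}[(a)]
\item Every edge carries a permutation of $l$, and all players have the same demand.
\item Every edge carries a permutation of $l$ or a player-independent affine cost function, and all players have the same source and the same sink.
\end{enumerate}
If the functions $l_i$ are bounded by a polynomial, then hardness for inverse-polynomial $\eps$, without the bound on the depth, does not depend on \cite{pcp}.
\end{theorem}

The profile $l$ is fixed from now on. All constants, including those hidden in $O(\cdot)$, depend only on $l$. Section~\ref{sec:circuit} turns a circuit into a response rule for $k$ players. Sections~\ref{sec:edge} and~\ref{sec:quadratic} construct a quadratic game with this rule. Section~\ref{sec:core} realizes that game by a network, and Section~\ref{sec:frame} connects the network to the terminals.

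\subsection{Pure circuits}\label{sec:circuit}

An instance of \textsc{Pure-Circuit} has $n$ \emph{nodes}, to be labeled with $0$, $1$ or $\bot$, and two kinds of gates, each on three distinct nodes.
\begin{itemize}
\item A $\mathsf{NAND}$ gate has two inputs and one output. The output must be $0$ if both inputs are $1$, and it must be $1$ if some input is $0$.
\item A $\mathsf{PURIFY}$ gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal it.
\end{itemize}
Every node is an output of exactly one gate and an input of exactly one gate.

\begin{theorem}[\cite{dfhm24,dfhm26,pcp}]\label{thm:pc}
\begin{enumerate}[(i)]
\item Finding a labeling that satisfies all gates is $\PPAD$-hard.
\item There is a constant $\delta_0>0$ such that finding a labeling that satisfies all but a $\delta_0$-fraction of the gates is $\PPAD$-hard.
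\end{enumerate}
\end{theorem}

Part (i) is due to Deligkas et al.~\cite{dfhm24}, in the form stated in \cite[Section~2.2]{dfhm26}. By \cite[Theorem~2.2]{dfhm26}, part (ii) is equivalent to the PCP conjecture for $\PPAD$ \cite{bpr}, which is proved in \cite{pcp}.

We call the inputs of a gate \emph{adjacent} to its outputs. Distances between nodes refer to this graph, which has degree at most four. Every node $w$ receives an affine function $\theta_w$ of $z\in[0,1]^n$. For the output of a $\mathsf{NAND}$ gate with inputs $u,u'$, let $\theta_w(z)=\frac32-z_u-z_{u'}$. For the outputs $w,w'$ of a $\mathsf{PURIFY}$ gate with input $u$, let $\theta_w(z)=z_u-\frac13$ and $\theta_{w'}(z)=z_u-\frac23$. Note that $|\theta_w|\le2$.

Suppose that each player $i$ holds a vector $z^i\in[0,1]^n$. Let $\bar z$ be the average of all these vectors and $z^{-i}$ the average of those of the players $j\ne i$. For a constant $A\ge50$ to be fixed later, define
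\[
\zeta^i_w=\text{the point of $[0,1]$ closest to }\ z^{-i}_w+\theta_w(z^{-i})/A .
\]
A node $w$ is \emph{settled} if $|z^i_w-\zeta^i_w|\le\tau:=1/(7A)$ for all $i$. We label $w$ with $0$ if $\bar z_w\le0.1$, with $1$ if $\bar z_w\ge0.9$, and with $\bot$ otherwise.

\begin{lemma}\label{lem:gate}
Every gate whose outputs are settled is satisfied.
\end{lemma}

\begin{proof}
Let $w$ be settled, and let $i$ and $j$ hold the largest and the smallest copy of $w$. Then $z^{-i}_w\le z^{-j}_w$, so $\zeta^i_w-\zeta^j_w\le4/A$. Hence, all copies are within $4/A+2\tau$ of each other.

Suppose that $\theta_w(\bar z)\ge\frac16$. The $k$ numbers $z^{-i}_w+\theta_w(z^{-i})/A$ have average $\bar z_w+\theta_w(\bar z)/A>\bar z_w+\tau$. If none of them exceeded $1$, the average of the $\zeta^i_w$ would also exceed $\bar z_w+\tau$, which is impossible for a settled node. So $\zeta^i_w=1$ for some $i$, and $\bar z_w\ge1-3\tau-4/A\ge0.9$. Symmetrically, $\theta_w(\bar z)\le-\frac16$ forces the label $0$.

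For a $\mathsf{NAND}$ gate, $\theta_w(\bar z)\le-0.3$ if both inputs are $1$, and $\theta_w(\bar z)\ge0.4$ if one is $0$. For a $\mathsf{PURIFY}$ gate, $\theta_w(\bar z)\ge\frac16$ if $\bar z_u\ge\frac12$, and $\theta_{w'}(\bar z)\le-\frac16$ otherwise. If $u$ has the label $1$, both values exceed $\frac16$; if it has the label $0$, both are below $-\frac16$.
\end{proof}

\subsection{The second-order behavior of an edge}\label{sec:edge}

We refer to the coordinates $\alpha,\beta\in[k]$ of $l$ as \emph{roles}, since they will be assigned to the players in all possible ways.

\begin{lemma}\label{lem:edge}
After renumbering the roles, there are a matrix $M\in\R^{k\times k}$ and functions
\[
q_\alpha(y)=\tfrac12M_{\alpha\alpha}y_\alpha^2+y_\alpha\sum_{\beta\ne\alpha}M_{\alpha\beta}y_\beta+(\text{terms without }y_\alpha)
\]
with the following properties.
\begin{enumerate}[(i)]
\item All entries of $M$ are positive and $M_{12}>M_{21}$. Moreover, $v^\top Mv<0$ for a vector $v$ with entries in $\{\pm1,\pm\frac12,\pm\frac13,\dots\}$.
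\item For every $\eta_0>0$ there are $\omega>0$, a rational $\delta>0$, and rational vectors $\xi^1,\dots,\xi^N$ with all coordinates larger than $\delta$, such that for all roles $\alpha$ and all $y\in[-1,1]^k$,
\[
\Bigl|\,\omega\sum_{\nu=1}^N\bigl(f_\alpha(\xi^\nu+\delta y)+f_\alpha(\xi^\nu-\delta y)-2f_\alpha(\xi^\nu)\bigr)-q_\alpha(y)\Bigr|\le\eta_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a random variable with a smooth density supported in $[\rho,2\rho]$, and let $\tilde f_\alpha(x)=\E f_\alpha(x+H\one)$. Then
\[
\tilde f_\alpha(x)=x_\alpha\tilde l_\alpha(\bar x)+m_\alpha(\bar x),\quad\text{where }\ \tilde l_\alpha(t)=\E\, l_\alpha(t+kH),\ \ m_\alpha(t)=\E\bigl[H\,l_\alpha(t+kH)\bigr].
\]
Both $\tilde l_\alpha$ and $m_\alpha$ are smooth and convex on $(-k\rho,\infty)$, and $\tilde l_\alpha'>0$. The map $\tilde\mu=(\partial_\alpha\tilde f_\alpha)_\alpha$ equals $\E\,\mu(\,\cdot+H\one)$. It converges pointwise to $\mu$ as $\rho\to0$, because right derivatives of convex functions are right-continuous.

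Fix $\rho$ so small that $\tilde\mu$ is not monotone on $\R^k_{\ge0}$. By the mean value theorem, its Jacobian $M$ at some point $x^\circ\ge0$ has a vector $v$ with $v^\top Mv<0$. We may take $v$ integral with non-zero entries and then divide it by the product of its entries. With all derivatives taken at $\bar x^\circ$,
\[
M_{\alpha\beta}=g_\alpha+[\alpha=\beta]\,\tilde l_\alpha',\qquad g_\alpha=\tilde l_\alpha'+x^\circ_\alpha\tilde l_\alpha''+m_\alpha''>0 .
\]
If all $g_\alpha$ were equal, $M$ would be positive definite. We may thus assume $g_1>g_2$, which proves (i).

Let $q_\alpha(y)=\frac12y^\top\nabla^2\tilde f_\alpha(x^\circ)y$. By Taylor's theorem,
\[
\frac{\tilde f_\alpha(x^\circ+\delta y)+\tilde f_\alpha(x^\circ-\delta y)-2\tilde f_\alpha(x^\circ)}{2\delta^2}\longrightarrow q_\alpha(y)\qquad(\delta\to0)
\]
uniformly on $[-1,1]^k$. Fix a rational $\delta<\rho/2$ for which the error is at most $\eta_0/2$. The $f_\alpha$ are uniformly continuous on bounded sets. At an additional error of $\eta_0/2$, we can therefore replace the distribution of $x^\circ+H\one$ by the uniform distribution on a list of rational points with coordinates larger than $\delta$. This gives (ii) with $\omega=1/(2N\delta^2)$.
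\end{proof}

\subsection{A quadratic game}\label{sec:quadratic}

We next define an auxiliary game in which player~$i$ chooses $z^i\in[0,1]^n$. A \emph{resource} has a weight $\lambda>0$ and a bijection $\iota$ from the roles to the players. Each of its roles $\alpha$ produces a \emph{signal} $y_\alpha$ in one of two ways.
\begin{itemize}
\item A \emph{variable role} is attached to a node $w_\alpha$ with a coefficient $v_\alpha\in\{\pm1,\pm\frac12,\dots\}$. Its signal is $y_\alpha=v_\alpha z^{\iota(\alpha)}_{w_\alpha}$.
\item A \emph{constant role} has a fixed signal $y_\alpha\in\{-1,0,1\}$.
\end{itemize}
The resource charges $\lambda q_\alpha(y)$ to player $\iota(\alpha)$. Let $Q_i(z)$ be the total charge of player~$i$.

\begin{lemma}\label{lem:quadratic}
There are a constant $A\ge50$ and a set of resources such that, for all $i$ and $w$,
\begin{equation}\label{eq:force}
\frac{\partial Q_i}{\partial z^i_w}=A\,(z^i_w-z^{-i}_w)-\theta_w(z^{-i}).
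\end{equation}
Each resource is \emph{owned} by a node $w$ and involves only $w$ and at most one adjacent node. Each node owns $O(1)$ resources, whose weights and coefficients come from a fixed finite set.
\end{lemma}

\begin{proof}
A \emph{gadget} of weight $\lambda$ consists of $k!$ resources of weight $\lambda/(k-1)!$ with the same roles, one for each bijection $\iota$. Among the $(k-1)!$ resources in which player~$i$ has the role $\alpha$, every other role is taken equally often by each other player. So the gadget contributes
\[
\lambda\sum_{\alpha:\,w_\alpha=w}v_\alpha\Bigl(M_{\alpha\alpha}v_\alpha z^i_w+\sum_{\beta\ne\alpha}M_{\alpha\beta}\,\hat y_\beta\Bigr)
\]
to $\partial Q_i/\partial z^i_w$. Here, $\hat y_\beta=v_\beta z^{-i}_{w_\beta}$ for a variable role and $\hat y_\beta=y_\beta$ for a constant role. In the gadgets below, all roles that we do not mention have the constant signal $0$.

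For every term $c\,z_u$ of $\theta_w$, the node $w$ owns two gadgets. Let $\lambda_c=|c|/(M_{12}^2-M_{21}^2)$.
\begin{itemize}
\item The first has weight $\lambda_cM_{12}$. Role~1 is attached to $w$ with coefficient $1$, and role~2 to $u$ with coefficient $-\sgn c$.
\item The second has weight $\lambda_cM_{21}$. Role~2 is attached to $w$ with coefficient $1$, and role~1 to $u$ with coefficient $\sgn c$.
\end{itemize}
Apart from positive multiples of the player's own variable, they contribute
\begin{align*}
\lambda_c\sgn(c)\,(-M_{12}^2+M_{21}^2)\,z^{-i}_u&=-c\,z^{-i}_u&&\text{to }\partial Q_i/\partial z^i_w,\\
\lambda_c\sgn(c)\,(-M_{12}M_{21}+M_{21}M_{12})\,z^{-i}_w&=0&&\text{to }\partial Q_i/\partial z^i_u .
\end{align*}
For the constant term $c$ of $\theta_w$, we use the same two gadgets with the constant signals $-\sgn c$ and $\sgn c$ in place of the roles attached to $u$. All gadgets so far contribute $\Gamma_wz^i_w-\theta_w(z^{-i})$ to $\partial Q_i/\partial z_w^i$, where $\Gamma_w$ takes one of finitely many values.

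Now take the vector $v$ from Lemma~\ref{lem:edge}, and let $T=\sum_\alpha M_{\alpha\alpha}v_\alpha^2>0$ and $S=-v^\top Mv>0$. Choose a constant $\lambda_0$ with $\lambda_0S>\Gamma_w$ for all possible values of $\Gamma_w$ and with $A:=\lambda_0(T+S)\ge50$. The node $w$ owns a gadget of weight $\lambda_0$ in which every role $\alpha$ is attached to $w$ with coefficient $v_\alpha$. It contributes $\lambda_0Tz^i_w-Az^{-i}_w$. Finally, $w$ owns a gadget of weight $(\lambda_0S-\Gamma_w)/M_{11}$ in which role~1 is attached to $w$ with coefficient $1$. It contributes $(\lambda_0S-\Gamma_w)z^i_w$, and the sum of all contributions is \eqref{eq:force}.
\end{proof}

By \eqref{eq:force}, the best choice of $z^i_w$ is $\zeta^i_w$, and switching to it lowers $Q_i$ by at least $\frac A2(z^i_w-\zeta^i_w)^2$.

\subsection{The core network}\label{sec:core}

We allow edges to have positive rational \emph{weights} that multiply their costs. These will be removed at the end. Let $\omega,\delta,\xi^1,\dots,\xi^N$ be given by Lemma~\ref{lem:edge} for a value $\eta_0$ chosen in the proof of Lemma~\ref{lem:core}.

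\paragraph{Routes and links.}
The core has \emph{supply vertices} and \emph{demand vertices}, each belonging to one player, and vertex-disjoint \emph{shared edges}. A \emph{route} of player~$i$ leads from a supply vertex of $i$ to a demand vertex of $i$. It is either a single edge or a path of three edges with a shared edge in the middle. Every shared edge lies on exactly one route of each player. All other edges are called \emph{connectors}. A connector lies on exactly one route and has the profile $l$ with a small weight $\omega_0$. Each route has a \emph{nominal flow}. The \emph{nominal throughput} of a supply or demand vertex is the sum of the nominal flows of its routes.

A \emph{link} joins two supply vertices of a player, its tail and its head. It consists of a new demand vertex, a \emph{forward route} from the tail to this vertex, and a \emph{backward route} from the head to this vertex. The link \emph{carries} $y\in\R$ if the flows on these two routes exceed their nominal values by $\delta y$ and $-\delta y$, respectively. As in the textbook reduction of flow problems to transportation problems, all vertices of a system of links have their nominal throughput if and only if the links carry a circulation. A \emph{limiter} is a link whose routes are single edges with nominal flows $0$ (forward) and $\delta$ (backward). It can carry exactly the values in $[0,1]$.

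\paragraph{Resources.}
Consider a resource of weight $\lambda$. Let $p_\alpha=1/|v_\alpha|$ for variable roles and $p_\alpha=1$ for constant roles, and let $p=\prod_\alpha p_\alpha$. For every \emph{cell} $h\in[p_1]\times\dots\times[p_k]$ and every $\nu\in[N]$, we create two shared edges $e^+_{h,\nu}$ and $e^-_{h,\nu}$. On them, player $\iota(\alpha)$ has the cost function $l_\alpha$. Their weight is a rational approximation of $\lambda\omega/p$.

For a constant role $\alpha$, player $\iota(\alpha)$ gets an \emph{isolated route} through each edge $e^\pm_{h,\nu}$. This route has its own supply and demand vertex and the nominal flow $\xi^\nu_\alpha\pm\delta y_\alpha$.

For a variable role $\alpha$, player $\iota(\alpha)$ gets a \emph{bundle} of $p_\alpha$ parallel \emph{chains}. These are directed paths of links that have only their first and last supply vertices in common. The $j$-th chain consists of a limiter followed by one link for each pair $(h,\nu)$ with $h_\alpha=j$. Both routes of this link have nominal flow $\xi^\nu_\alpha$. If $v_\alpha>0$, the forward route uses $e^+_{h,\nu}$ and the backward route uses $e^-_{h,\nu}$. If $v_\alpha<0$, the two edges are exchanged.

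\paragraph{Blocks.}
For a player $i$ and a node $w$, take all bundles of $i$ for roles attached to $w$ and one more limiter, the \emph{meter}. Arrange them in a directed cycle. This cycle and the isolated routes of $i$ for resources owned by $w$ form the \emph{block} $(i,w)$. Blocks of the same player have no edge in common. Blocks that share an edge belong to equal or adjacent nodes.

\medskip
Let $x$ assign non-negative flows of all players to the edges of the core, with flow conservation at the ends of the shared edges. We define $z^i_w$ as the flow of player~$i$ on the forward route of the meter of $(i,w)$, divided by $\delta$ and truncated at $1$. A supply or demand vertex is \emph{$\eta$-accurate} if its owner's flow through it is within $\eta$ of the nominal throughput and every other player sends at most $\eta$ through it. A \emph{rerouting} in the block $(i,w)$ adds to $x^i$ a vector that is supported on the block, has zero excess at every vertex, and keeps $x^i$ non-negative. The \emph{gain} of the block is the largest decrease of the cost of player~$i$ that a rerouting achieves.

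\begin{lemma}\label{lem:core}
The parameters of the core and a number $\eta>0$ can be chosen as constants such that the following holds. Suppose that all supply and demand vertices in the blocks of nodes at distance at most two from $w$ are $\eta$-accurate, and that all blocks of $w$ have gain at most $\eta$. Then $w$ is settled.
\end{lemma}

\begin{proof}
We first treat the exact case.

\begin{claim}\label{clm:exact}
For suitable parameters, the hypothesis with $\eta=0$ implies $|z^i_w-\zeta^i_w|\le\tau/2$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:exact}]
Within distance two from $w$, each connector is used only by the player of its route. Within distance one, each player's flow is therefore constant along each of the player's routes. In a block $(j,u)$ at distance at most one, the isolated routes have their nominal flows and the links carry a circulation. Hence, each chain carries a single value in $[0,1]$, and in each bundle these values sum to $z^j_u$.

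Consider a resource in which player~$i$ has a role $\alpha$ attached to $w$. For a variable role $\beta$, let $y_{\beta,j}$ be $\sgn v_\beta$ times the value of its $j$-th chain. For a constant role, let $y_{\beta,1}=y_\beta$. In both cases, the average of $y_{\beta,j}$ over $j\in[p_\beta]$ is the signal $y_\beta$. The flows on $e^\pm_{h,\nu}$, listed by roles, are $\xi^\nu\pm\delta y^h$ with $y^h=(y_{\beta,h_\beta})_\beta$.

Suppose for now that these edges have weight exactly $\lambda\omega/p$. By Lemma~\ref{lem:edge}, up to an error $\lambda\eta_0$ and up to terms that do not depend on $x^i$, player~$i$ pays on them
\begin{equation}\label{eq:cells}
\frac\lambda p\sum_hq_\alpha(y^h)=\lambda q_\alpha(y)+\frac{\lambda M_{\alpha\alpha}}{2p_\alpha}\sum_{j=1}^{p_\alpha}(y_{\alpha,j}-y_\alpha)^2+(\text{terms independent of }x^i).
\end{equation}
The identity holds because the cells form a full product, so that the mixed terms depend only on the averages.

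The weights $\lambda$ of the resources that meet a block have a bounded sum, independent of $\eta_0$. We first choose $\eta_0$ small. Then we choose $\omega_0$ small and the rational weights close enough. In this way, the total error in a block, including the cost of its connectors, is at most $A\tau^2/16$ for all flows of the form just described.

Let player~$i$ now reroute so that the meter carries $\zeta^i_w$ and each bundle splits this value equally among its chains. The flows on the isolated routes do not change. The sum of squares in \eqref{eq:cells} was non-negative and becomes zero. By Lemma~\ref{lem:quadratic}, the cost drops by at least $\frac A2(z^i_w-\zeta^i_w)^2-A\tau^2/8$. As the gain is zero, the claim follows.
\end{proof}

Fix these parameters and suppose that no $\eta>0$ works. Then there are counterexamples with $\eta\to0$. The blocks within distance two from a node form one of finitely many weighted networks, so we may assume that this network is the same in all counterexamples. Accuracy bounds the flows on its connectors, and thus on the shared edges within distance one. Pass to a subsequence along which these flows converge. In the limit, all vertices in question are $0$-accurate, and $|z^i_w-\zeta^i_w|\ge\tau$ for some $i$.

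Let $\gamma$ be a rerouting in a block of $w$ that is feasible in the limit, and let $0<t<1$. Then $t\gamma$ is feasible for all late members of the sequence, so it does not lower the cost in the limit. Letting $t\to1$ shows that all gains at $w$ are zero in the limit. The proof of Claim~\ref{clm:exact} uses only the flows considered here, so we have a contradiction.
\end{proof}

\subsection{Connecting the terminals}\label{sec:frame}

Fix a rational $\sigma>0$ such that all nominal throughputs are integer multiples of $\sigma$. We add vertices $s_i$ and $t_i$ for every player~$i$. A supply vertex of $i$ with nominal throughput $m\sigma$ receives $m$ parallel \emph{port edges} from $s_i$. Likewise, a demand vertex sends $m$ port edges to $t_i$. We say that $i$ owns these edges. By the symmetry of the gadgets, all players have the same total nominal supply $D$, and $D=\Theta(n)$.

The edges outside the core form the \emph{frame}. They will all get the same large weight $W$, and we describe their costs without this factor. We also define \emph{reference flows} $x^*$ on the frame. On every port edge, $x^*$ gives $\sigma$ to the owner and $0$ to all other players.

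\paragraph{Family (a).}
The frame consists of the port edges, each with the profile $l$. Player~$i$ routes the demand $D$ from $s_i$ to $t_i$. Since $s_i$ has no incoming and $t_i$ no outgoing edge, only the owner can use a port edge.

\paragraph{Family (b).}
We add a common source $s$ and a common sink $t$. Player~$j$ has the demand $(2k\cdot10^j+1)D$. For each player $j$, we define vertex potentials $\pi^j$, and we give every vertex a height:
\[
\begin{array}{c|ccccc}
\text{vertex}&s&s_i&\text{core}&t_i&t\\\hline
\pi^j/\sigma&0&3j-[i=j]&3j&3j+[i=j]&6j\\
\text{height}&0&1&2&3&4
\end{array}
\]
Every frame edge $e$ gets a slope $a_e>0$ and a threshold $c_e\ge0$. Writing $\Delta_e\pi^j$ for the potential of its head minus that of its tail, we set
\begin{equation}\label{eq:ref}
x^{*j}_e=\max\{0,\ \Delta_e\pi^j-c_e\}/a_e .
\end{equation}
Port edges have $a_e=1$ and $c_e=0$, which yields the reference flows announced above.

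For every $i$, we join each of the pairs $(s,s_i)$, $(t_i,t)$, $(s_i,t)$ and $(s,t_i)$ by $k$ parallel edges. Player~$j$ is to send $F_j=(10^j+[i=j])D$ across each of the first two pairs and $F_j=10^jD$ across each of the last two. Fix one pair, let $y_j$ be the difference of $\pi^j$ across it, and put $y_0=F_0=m_0=0$ and $m_j=(F_j-F_{j-1})/(y_j-y_{j-1})$. We have
\[
2\sigma\le y_j-y_{j-1}\le4\sigma\qquad\text{and}\qquad0.8\cdot10^jD\le F_j-F_{j-1}\le1.1\cdot10^jD .
\]
So $m_j$ lies between $0.2\cdot10^jD/\sigma$ and $0.55\cdot10^jD/\sigma$, and $m_j-m_{j-1}\ge D/\sigma$. The $j$-th edge of the pair gets $a_e=1/(m_j-m_{j-1})\le\sigma/D$ and $c_e=y_{j-1}$. By \eqref{eq:ref}, the total reference flow of player~$j$ across the pair is
\[
\sum_{j'\le j}(m_{j'}-m_{j'-1})(y_j-y_{j'-1})=F_j .
\]
Thus $x^{*j}$ is an $s$-$t$-flow of the right value in the graph with the core contracted to one vertex.

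Finally, let $R_0$ be a rational constant with $R_0\ge a_e\bar x^*_e$ for all frame edges. The cost function of $e$ is $a_ex+b_e$ for all players, where
\[
b_e=c_e-a_e\bar x^*_e+R_0\,\Delta_e\mathrm{height}.
\]
These offsets are non-negative and bounded by a constant.

\medskip
In both families, the costs on the frame have an exact potential $\Phi=\sum_e\phi_e$. In (a), it is given by $\phi_e(x_e)=x^i_e\,l_i(x^i_e)$ for the owner $i$. In (b), it is the potential of \cite{ccs},
\[
\phi_e(x_e)=\frac{a_e}2\Bigl(\bar x_e^2+\sum_j(x^j_e)^2\Bigr)+b_e\bar x_e.
\]
For each frame edge, let $\Psi_e(x_e)=\phi_e(x_e)-\phi_e(x_e^*)-\nabla\phi_e(x_e^*)^\top(x_e-x_e^*)\ge0$, using right derivatives in (a). On port edges, $\Psi_e$ is one of finitely many convex functions. By strict convexity, it vanishes only at $x^*_e$ among the flows that can occur on $e$.

\begin{lemma}\label{lem:frame}
The following holds for all strategy vectors $x$ and $\hat x$.
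\begin{enumerate}[(i)]
\item $\sum_i\bigl(\Phi(\frac12(x^i+\hat x^i),x^{-i})-\Phi(x)\bigr)\le\frac12\bigl(\Phi(\hat x)-\Phi(x)\bigr)$.
\item $\Phi(x)-\Phi(x^*)\ge\sum_e\Psi_e(x_e)$. Equality holds if each player uses only frame edges on which the player's reference flow is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), statement (i) is the convexity of each $\phi_e$. Statement (ii) holds with equality, because the port flows of player~$i$ always sum to $2D$ and all these edges have the same derivative at $\sigma$.

In (b), let $\gamma=\hat x_e-x_e$. The edge $e$ contributes $\frac12\nabla\phi_e(x_e)^\top\gamma+\frac{a_e}4\|\gamma\|^2$ to the left side of (i). To the right side, it contributes the same amount plus $\frac{a_e}4(\one^\top\gamma)^2$. For (ii), equation \eqref{eq:ref} gives
\[
\partial_j\phi_e(x^*_e)=a_ex^{*j}_e+c_e+R_0\,\Delta_e\mathrm{height}\ \ge\ \Delta_e(\pi^j+R_0\,\mathrm{height}),
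\]
with equality if $x^{*j}_e>0$. The function $\pi^j+R_0\,\mathrm{height}$ is constant on the core. So the right side, multiplied by $x^j_e$ and summed over the frame, has the same value for every strategy $x^j$ and for $x^{*j}$. Hence $\nabla\Phi(x^*)^\top(x-x^*)\ge0$, with equality in the stated case.
\end{proof}

\subsection{Completing the reduction}

In an approximate equilibrium, a few edges may be heavily overloaded. We compare the players' strategies with flows that avoid these edges.

\begin{lemma}\label{lem:count}
Let $B$ be at least a sufficiently large constant, let $\Lambda\ge\max\{1,l_1(2B),\dots,l_k(2B)\}$, and let $W\ge1$. In every $\eps$-equilibrium $x$, the number of unsettled nodes is
\[
O\bigl(n\,(1/B+\Lambda/W+\eps\Lambda W)\bigr).
\]
\end{lemma}

\begin{proof}
Call a node \emph{crowded} if an edge in one of its blocks, or a port edge attached to one of them, has total flow larger than $B$. The graph has depth at most $7$ and the total demand is $O(n)$. Hence, there are $O(n/B)$ crowded nodes.

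We define strategies $\hat x^i$. On the frame edges that are not port edges, $\hat x^i$ agrees with $x^{*i}$. It sends nothing through the blocks of crowded nodes. In all other blocks of player~$i$ and on their port edges, it uses the nominal and reference flows, multiplied by the factor that restores the total $D$. This factor is $1+O(1/B)\le2$.

Against $x^{-i}$, every core or port edge used by $\hat x^i$ has total flow at most $2B$. So $\hat x^i$ costs $O(\Lambda n)$ on the core. It costs $O(W\Lambda n)$ in total; for (b), note that $B=O(\Lambda)$ by convexity, and that the remaining frame edges have cost $O(W)$ per unit of flow. Consequently,
\begin{equation}\label{eq:regret}
\text{every player has regret }O(\eps W\Lambda n).
\end{equation}

Let player~$i$ deviate to $\frac12(x^i+\hat x^i)$. Since costs are non-negative and convex in the player's own flow, the cost on the core rises by at most $O(\Lambda n)$. The cost on the frame changes by $W$ times the change of $\Phi$. We sum over all players and use \eqref{eq:regret} and Lemma~\ref{lem:frame}(i) to obtain
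\[
\Phi(x)-\Phi(\hat x)\le O\bigl(n(\Lambda/W+\eps\Lambda)\bigr).
\]
The equality case of Lemma~\ref{lem:frame}(ii) gives $\Phi(\hat x)-\Phi(x^*)=\sum_e\Psi_e(\hat x_e)=O(n/B)$. Indeed, only port edges contribute: those of crowded nodes $O(1)$ each, and the others $O(1/B)$ each. Applying Lemma~\ref{lem:frame}(ii) to $x$ now yields
\[
\sum_e\Psi_e(x_e)=O\bigl(n(1/B+\Lambda/W+\eps\Lambda)\bigr).
\]
Every vertex that is not $\eta$-accurate has a port edge on which $x_e$ is at a distance $\Omega(1)$ from $x^*_e$, so that $\Psi_e(x_e)=\Omega(1)$. The same bound therefore holds for the number of such vertices.

Reroutings in different blocks of one player can be made simultaneously, and their gains add up. By \eqref{eq:regret}, only $O(\eps W\Lambda n)$ blocks have gain larger than $\eta$. Each inaccurate vertex and each such block violates the hypothesis of Lemma~\ref{lem:core} for $O(1)$ nodes. All other nodes are settled.
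\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $\delta_0\in(0,1)$, choose integers $B=\Theta(1/\delta_0)$, $\Lambda$ and $W=\Theta(\Lambda/\delta_0)$, and a rational $\eps=\Theta(\delta_0/(\Lambda W))$, such that the bound of Lemma~\ref{lem:count} is at most $\delta_0n/2$. There are at least $n/2$ gates. By Lemma~\ref{lem:gate}, the labeling read off any $\eps$-equilibrium violates at most a $\delta_0$-fraction of them.

To remove the weights, multiply them all by a common denominator. Then replace each edge that has an integer weight $m$ and a permutation of $l$ by a path of $m$ unweighted edges with the same profile. For the affine edges in (b), absorb the weight into the coefficients. This changes neither the strategies nor the $\eps$-equilibria.

For the constant $\delta_0$ of Theorem~\ref{thm:pc}(ii), all parameters are constants, so the graph has size $O(n)$ and bounded depth. If the $l_i$ are polynomially bounded, we may instead take $\delta_0=1/(2n)$. Then $B$, $\Lambda$, $W$ and $1/\eps$ are polynomial in $n$, all gates are satisfied, and Theorem~\ref{thm:pc}(i) suffices.
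\end{proof}

The same construction applies to multi-class Wardrop equilibria. We call $x$ an \emph{$\eps$-Wardrop equilibrium} if $\sum_ex^i_e\,l_{e,i}(\bar x_e)\le(1+\eps)\sum_e\tilde x^i_e\,l_{e,i}(\bar x_e)$ for all classes $i$ and all their feasible flows $\tilde x^i$. If the functions on each edge differ only by constants, equilibria are the minimizers of a convex potential \cite{bmw}. Every other profile is hard.

\begin{theorem}\label{thm:wardrop}
Let $l$ be a profile in which $l_1-l_2$ is not constant. Then the conclusions of Theorem~\ref{thm:hard} for family (a) hold for $\eps$-Wardrop equilibria.
\end{theorem}

\begin{proof}
Consider the game in which the payment $f_\alpha(x)$ on an edge is replaced by $\int_{\bar x-x_\alpha}^{\bar x}l_\alpha(t)\,dt$. In the proof of Lemma~\ref{lem:edge}, the functions $\tilde f_\alpha$ are again smooth, and now $M_{\alpha\beta}=g_\alpha:=\tilde l'_\alpha(\bar x^\circ)>0$. For small $\rho$, the function $\tilde l_1-\tilde l_2$ is not constant on $\R_{\geq 0}$, so we can choose $x^\circ$ with $g_1\ne g_2$. Then $g$ is not parallel to $\one$, and $v^\top Mv=(g^\top v)(\one^\top v)$ is negative for some $v$. Thus Lemma~\ref{lem:edge} remains true.

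Apart from \eqref{eq:regret}, the rest of the proof uses only that $f_\alpha$ is continuous, convex in $x_\alpha$, between $0$ and $x_\alpha l_\alpha(\bar x)$, and strictly convex on an edge with a single user. The new payments have these properties. Their derivative in $x_\alpha$ is $l_\alpha(\bar x)$. By convexity, the regret of class $i$ in an $\eps$-Wardrop equilibrium is therefore at most $\eps\sum_e\hat x^i_e\,l_{e,i}(\bar x_e)=O(\eps W\Lambda n)$, which is \eqref{eq:regret}.
\end{proof}

\section{Player-independent cost functions}

It remains to decide which profiles are monotone. Part (i) of the next lemma is due to Harks \cite{harks}; we include the short proof.

\begin{lemma}\label{lem:curv}
Let $c$ be a cost function and $k\ge2$.
\begin{enumerate}[(i)]
\item If $c$ is twice continuously differentiable, then $(c,\dots,c)$ is monotone if and only if $(k-1)\,xc''(x)\le2(k+1)\,c'(x)$ for all $x>0$.
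\item If $c$ is not differentiable at some point $X>0$, then $(c,\dots,c)$ is not monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Jacobian is $M=c'(\bar x)(I+\one\one^\top)+c''(\bar x)\,x\one^\top$. For fixed $\bar x>0$ it is affine in $x$, so it suffices to consider $x=(\bar x,0,\dots,0)$. Let $\kappa=\bar xc''(\bar x)/c'(\bar x)\ge0$ and $s=\one^\top v$. Then
\[
\frac{v^\top Mv}{c'(\bar x)}\ \ge\ v_1^2+\frac{(s-v_1)^2}{k-1}+s^2+\kappa v_1s=\frac{k(v_1^2+s^2)+\bigl((k-1)\kappa-2\bigr)v_1s}{k-1},
\]
with equality if $v_2=\dots=v_k$. This form is non-negative if and only if $(k-1)\kappa-2\le2k$.

(ii) Let the derivative jump by $J>0$ at $X$. For $x=(X-t,0,\dots,0)$ and $y=x+2t(-1,2,0,\dots,0)$, we have $(\mu(y)-\mu(x))^\top(y-x)=-2tXJ+o(t)$ as $t\to0$.
\end{proof}

\begin{corollary}\label{cor:poly}
Fix $k\ge2$ and $d\ge1$. Consider $k$-player games whose costs are player-independent, non-constant polynomials of degree at most $d$ with non-negative rational coefficients.
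\begin{enumerate}[(i)]
\item If $(k-1)(d-3)\le4$, an $\eps$-equilibrium can be computed in time polynomial in the input size and $\log(1/\eps)$.
\item Otherwise, the problem is $\PPAD$-complete for some constant $\eps>0$. This remains true if every edge has the cost $x^d$. It also remains true if all players share their source and sink.
\end{enumerate}
\end{corollary}

\begin{proof}
These polynomials satisfy $xc''(x)\le(d-1)c'(x)$, with equality for $x^d$. The inequality $(k-1)(d-1)\le2(k+1)$ is equivalent to $(k-1)(d-3)\le4$. Now apply Lemma~\ref{lem:curv}, Theorems~\ref{thm:easy} and~\ref{thm:hard}, and Lemma~\ref{lem:member}.
\end{proof}

The two restrictions in (ii) cannot be imposed together. Suppose that every edge has the cost $x^d$ and that the terminals are common. Divide a Wardrop flow among the players in proportion to their demands. Each player's marginal costs are then a fixed multiple of the edge costs, so this is an equilibrium, and it can be approximated by convex programming.

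\section{Player-specific affine cost functions}

Finally, we return to the games of Klimm and Warode, with rational costs $l_{e,i}(x)=a_{e,i}x+b_{e,i}$, where $a_{e,i}>0$ and $b_{e,i}\ge0$.

\begin{corollary}\label{cor:affine}
Fix $k\ge2$ and a rational $R\ge1$. Consider $k$-player games with $a_{e,i}\le R\,a_{e,j}$ for all $e$, $i$ and $j$. If $\lfloor k^2/4\rfloor(R-1)^2\le4(k+1)R$, an exact equilibrium can be computed in polynomial time. Otherwise, this is $\PPAD$-complete, and computing an $\eps$-equilibrium is $\PPAD$-hard for some constant $\eps>0$, even if all players share their source and sink.
\end{corollary}

\begin{proof}
An edge with slopes $a=(a_1,\dots,a_k)$ has the Jacobian $M=\diag(a)+a\one^\top$. With $u_i=\sqrt{a_i}\,v_i$, $p_i=\sqrt{a_i}$ and $q_i=1/\sqrt{a_i}$, we get $v^\top Mv=\|u\|^2+(p^\top u)(q^\top u)$. Over unit vectors $u$, the last product has the minimum $\frac12(p^\top q-\|p\|\|q\|)$, and $p^\top q=k$. So the profile is monotone if and only if
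\[
\Bigl(\sum_ia_i\Bigr)\Bigl(\sum_i\frac1{a_i}\Bigr)\le(k+2)^2 .
\]
The left side is invariant under scaling and convex in each $a_i$. Its maximum over $[1,R]^k$ is thus attained with $j$ slopes equal to $R$ and the others equal to $1$, where it equals $k^2+j(k-j)(R-1)^2/R$. The best choice is $j=\lfloor k/2\rfloor$. Hence, all admissible profiles are monotone exactly under the stated condition.

If the condition fails, Theorem~\ref{thm:hard} gives hardness, and membership is proved in \cite{kw}. If it holds, consider the linear constraints that $x$ is feasible and that the potentials $\pi^i$ satisfy $\Delta_e\pi^i\le\mu_{e,i}(x)$, where $\mu_{e,i}$ is the marginal cost of player~$i$ on $e$. Under these constraints, the function
\[
\sum_{e,i}x^i_e\,\mu_{e,i}(x)-\sum_ir_i\bigl(\pi^i(t_i)-\pi^i(s_i)\bigr)
\]
is non-negative. By linear programming duality, $x$ is an equilibrium if and only if the function vanishes for some feasible potentials. It is a convex quadratic by monotonicity, so it can be minimized exactly in polynomial time \cite{ktk}.
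\end{proof}

The critical ratio is $7+4\sqrt3\approx13.93$ for two players, $5+2\sqrt6\approx9.90$ for three, and $1+(4+o(1))/\sqrt k$ as $k\to\infty$. In particular, when the number of players is not bounded, $R=1$ is the only tractable ratio unless all of $\PPAD$ can be solved in polynomial time.

\end{document}
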